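# The reduction of arbitrary crystalline representations with $G$-structure

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $G$ be a reductive group over $\mathbb Z_p$ and $V$ a germ of crystalline representations with $G$-structure. Kisin's functor reduces lattices in $V$ to lattices in $D_{\rm cris}(V)$. For a class of abelian ordinary $V$, Peche Irissarry identified this map with the retraction along a unipotent radical. We remove both hypotheses. For every $V$ with residue field $\overline{\mathbb F}_p$, the reduction map is piecewise equivariant on each apartment, in directions computed by an explicit flow of Harder-Narasimhan filtrations on the Fargues-Fontaine curve. We also determine which Galois-stable unipotent radicals leave it invariant, and prove that it is a retraction if and only if $V$ is ordinary.

# 1 Introduction

## 1.1 The problem

Let $\mathbb F$ be an algebraically closed field of characteristic $p$, let $W=W(\mathbb F)$ and $K_0=W[\frac1p]$, and let $G$ be a reductive group over $\mathbb Z_p$. A crystalline homomorphism $\rho:\mathrm{Gal}_K\to G(\mathbb Q_p)$, where the finite extension $K/K_0$ may be enlarged at will, defines a germ $V$ of crystalline representations with $G$-structure. Let $D=D_{\rm cris}\circ V$, and let $J$ be the automorphism group of this $G$-isocrystal, an algebraic group over $\mathbb Q_p$. Kisin modules give a map

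$$\mathrm{red}:\ \mathcal L(V)=G(\mathbb Q_p)/G(\mathbb Z_p)\longrightarrow\mathcal L(D)\simeq G(K_0)/G(W)$$

between lattices with $G$-structure [14, 4.3.4]. When $V$ comes from a point of a Shimura variety, it is the $p$-part of the reduction of an isogeny class. The problem, posed in [14], is to compute it.

Let $\mu=\mathbf t^\iota_{\rm H}(D)$ and $\nu=\mathbf t^\iota_{\rm N}(D)$ be the opposed Hodge and Newton types. Let $\mathcal L(D,\mu)$ be the set of lattices $y$ with $\mathrm{Pos}(y,\sigma y)=\mu$. One says that $V$ is *ordinary* if $\nu$ is the Galois average $\mu^\#$.

The main theorem of [14], Theorem 5.15, assumes that $\rho$ factors through a maximal torus of a Borel subgroup, with dominant Hodge cocharacter. Such a $V$ is abelian and ordinary. The conclusion is a bijection
$$U_{\mathcal F_{\rm F}}(\mathbb Q_p)\backslash\mathcal L(V)\simeq\mathcal L(D,\mu),$$
where $U_{\mathcal F_{\rm F}}$ is the unipotent radical of the stabilizer $P_{\mathcal F_{\rm F}}$ of the Fargues filtration. The invariance of red under $U_{\mathcal F_{\rm F}}(\mathbb Q_p)$ is proved for all ordinary $V$ in [14, Theorem 4.32]. The closest other results are the following.

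- Cornut and Peche Irissarry announce in [3, 1.2] a computation of red for ordinary Breuil-Kisin-Fargues modules. For minuscule $\mu$, the ordinary case is close to the Serre-Tate theory of Moonen [13] and of Shankar and Zhou [17].
- Kisin [10, 1.2] studies the connected components met by the image of red. Gleason, Lim and Xu [6] determine the components of the target in general.
- Kisin, Lam, Shankar and Srinivasan [11] consider $p$-divisible groups over local fields. They show that the image contains finitely many isomorphism classes if the Galois representation is semisimple, or if it comes from an abelian variety with supersingular reduction.

## 1.2 The results

For a cocharacter $\lambda$, write $p^\lambda=\lambda(p)$ and let $\mathcal F_\lambda$ be the decreasing filtration split by $\lambda$. A filtration $\mathcal F$ of $V$, Galois-stable or not, gives a weighted flag of the bundle $\mathcal E(D)$ on the Fargues-Fontaine curve. We cut the graded pieces into semistable ones and let each weight move at a speed equal to the slope of its piece. When weights collide, we merge their pieces and cut again. In section 3 we show that there are finitely many collisions. The outcome is a $\mathbb Q$-filtration $\mathrm{red}_\infty(\mathcal F)$ of $D$ by subisocrystals. Our main theorem says that it governs the reduction map.

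**Theorem 1.1.** *Let $V$ be arbitrary, let $S\subset G_{\mathbb Q_p}$ be a split torus and let $x\in\mathcal L(V)$. Suppose $\mathbb F=\overline{\mathbb F}_p$. Then $X_*(S)$ is a finite union of translates $\lambda_i+\Lambda_i$ of finitely generated monoids, and there are split tori $S_i\subset J$ and additive maps $\chi_i:\Lambda_i\to X_*(S_i)$, such that*
$$\mathrm{red}(p^{-\lambda_i-\lambda}x)=p^{-\chi_i(\lambda)}\,\mathrm{red}(p^{-\lambda_i}x)\qquad\text{and}\qquad\mathcal F_{\chi_i(\lambda)}=\mathrm{red}_\infty(\mathcal F_\lambda)$$
*for all $\lambda\in\Lambda_i$. For general $\mathbb F$ the same holds, except that the two sides of the first equality are only at bounded distance.*

Thus, on each apartment, red is determined by the flow and finitely many of its values. The decomposition depends on $S$ and $x$, and we claim no uniformity in them. The exact equality can fail for every other $\mathbb F$ (Remark 1).

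In section 4 we also decide when red factors through a unipotent quotient. The cyclotomic character has Hodge-Tate weight $1$.

**Theorem 1.2.** *Let $P\subset G$ be a parabolic subgroup containing the image of $\rho$. Let $U$ be its unipotent radical and $\mathfrak u=\mathrm{Lie}\,U_{\mathbb Q_p}$. The following are equivalent:*

1. *$\mathrm{red}$ is constant on every $U(\mathbb Q_p)$-orbit;*
2. *$\mathrm{red}$ is bounded on one $U(\mathbb Q_p)$-orbit;*
3. *the Hodge-Tate weights of $\mathfrak u$ are $\ge0$ and $D_{\rm cris}(\mathfrak u)$ has no slope $0$.*

In section 5 we deduce the exact range of validity of [14, Theorem 5.15].

**Theorem 1.3.** *For arbitrary $V$, the following are equivalent:*

1. *$V$ is ordinary;*
2. *$\mathrm{red}$ induces a bijection $U_{\mathcal F_{\rm F}}(\mathbb Q_p)\backslash\mathcal L(V)\simeq\mathcal L(D,\mu)$;*
3. *the nonempty fibers of $\mathrm{red}$ are the orbits of $U(\mathbb Q_p)$, for the unipotent radical $U$ of some parabolic subgroup $P\subset G$.*

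*In this case $P=P_{\mathcal F_{\rm F}}$, and the bijection is equivariant for a canonical isomorphism $P/U\simeq J$.*

The flow is modeled on gradient flows of metrics, whose growth is governed by Harder-Narasimhan filtrations; see [8]. The simplest collision is visible in Scholze's anticanonical tower [15, 3.2]. At a general collision we meet bundles filtered with increasing slopes, whose relation to degenerating isocrystals goes back to de Jong and Kedlaya; see [5]. Condition (3) of Theorem 1.2 is a Hodge-Newton condition, as in [12] and [18]. For ordinary minuscule data, the action of $P(\mathbb Q_p)$ on the bundle that we use in section 5 appears in [7, 3.7].

# 2 Preliminaries

## 2.1 Period rings

We refer to [4] and [16, Lectures 12–14]. Let $C$ be the completion of $\overline K_0$ and put
$$A=W(\mathcal O_{C^\flat}),\qquad\xi=p-[p^\flat],\qquad\omega=[\epsilon^{1/p}]-1.$$
Normalize the valuation of $C^\flat$ by $v(p^\flat)=3/2$. For $r>0$, the formula
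$$v_r\Big(\sum[a_i]p^i\Big)=\inf_i\,(i+rv(a_i))$$
defines a valuation on $A[1/p[p^\flat]]$. It is concave in $r$, and $v_r(\varphi f)=v_{pr}(f)$. The valuation of a matrix is the minimum over its entries.

For a compact interval $I$ with endpoints in $p^{\mathbb Z}$, let $B_I$ be the completion for $\min_{r\in I}v_r$. Let $B_{[0,r]}$ and $B_{[r,\infty]}$ be the completions of $A[1/[p^\flat]]$ and $A[1/p]$ for $v_r$. These are the rings of functions on rational subsets of the analytic locus $\mathcal Y$ of $\mathrm{Spa}\,A$. We speak of functions "over $I$", we call $[r,r]$ the circle $r$, and we let $Y$ be the part of $\mathcal Y$ over $(0,\infty)$.

The element $\xi_j=\varphi^{-j}(\xi)$ has its zero on the circle $2p^j/3$, and the zeros of $\omega$ in $Y$ are those of the $\xi_j$ with $j\ge1$. Our normalization ensures that $\xi$ and $\omega$ are units on every circle $p^s$, $s\in\mathbb Z$, and that $\omega$ is a unit in $B_{[0,1]}$.

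For $r\in p^{\mathbb Z}$ we have the following properties.

- **(P1)** If $f\in B_{[0,r]}$ and $r'\le r$, then $v_{r'}(f)\ge(r'/r)v_r(f)$.
- **(P2)** The map $A\to W$ extends to a map $B_{[r,\infty]}\to K_0$, written $f\mapsto f(\infty)$, and $v_{r'}(f-f(\infty))\to\infty$ as $r'\to\infty$.
- **(P3)** A matrix $g$ over the circle $r$ with $v_r(g-1)\ge c>0$ is a product $g^-g^+$ of invertible matrices over $(0,r]$ and $[r,\infty)$, with $v_{r'}(g^\pm-1)\ge c$ on these intervals.
- **(P4)** $\mathrm{GL}_h(B_{[r,r]})=\mathrm{GL}_h(B_{[0,r]})\cdot\mathrm{GL}_h(B_{[r,\infty]})$.

The first two are read on Teichmüller expansions and extend by continuity. For (P3), separate the terms of these expansions according to the sign of $v(a_i)$. This gives $g=1+f^-+f^+$ with $v_{r'}(f^\pm)\ge c$ on the respective intervals. Then $(1+f^-)^{-1}g(1+f^+)^{-1}-1$ has valuation $\ge2c$, and we iterate. Property (P4) follows from Kedlaya's theorem that every vector bundle on $\mathcal Y$ is free [16, Theorem 14.2.1].

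**Lemma 2.1.** *Let $\mathcal H$ be a vector bundle on $Y$ and let $I\subset\mathbb Z$ be an interval with largest element $b$. For $s\in I$, let $e_s$ be a basis of $\mathcal H$ over $[p^s,p^{s+1}]$. Suppose that $e_s=e_{s-1}u_s$ on the circle $p^s$ with $v_{p^s}(u_s-1)\ge1$. If $I$ is infinite, suppose that these valuations tend to infinity. Then there is a basis $e$ over the union of the intervals such that $e=e_sh_s$ and $v_r(h_s-1)\ge1$ on $[p^s,p^{s+1}]$.*

*Proof.* Start with $e=e_b$. Suppose that $e$ has been constructed over $[p^s,p^{b+1}]$, and that $h_s$ extends to $(0,p^{s+1}]$ with the same estimate. Write $h_s^{-1}u_sh_s=g^-g^+$ by (P3). The bases $e_{s-1}h_sg^-$ and $e(g^+)^{-1}$ agree on the circle $p^s$, so they glue, and the induction continues with $h_{s-1}=h_sg^-$. If $I$ is infinite, the corrections $g^+$ tend uniformly to $1$, so the process converges. □

## 2.2 Isocrystals and vector bundles

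Let $X=Y/\varphi^{\mathbb Z}$ be the Fargues-Fontaine curve. An isocrystal $(D,\sigma)$ defines a bundle $\mathcal E(D)$ on $X$, which we also view on $Y$. By [4], every bundle is of this form, so Harder-Narasimhan filtrations split. Moreover, $\mathcal E$ is an equivalence from isoclinic isocrystals of slope $-\alpha$ to semistable bundles of slope $\alpha$.

On a graded object $\oplus D^i$, a tuple of integers $w=(w_i)$ defines the automorphism $p^w=\oplus p^{w_i}$. Lattices in graded objects are not assumed to be graded.

**Lemma 2.2.** *Let $D=\oplus D^i$ with $D^i$ isoclinic of slope $-\alpha_i$, and let $y\subset D$ be a lattice. The lattices $p^{\lfloor s\alpha\rfloor}\sigma^sy$, for $s\in\mathbb Z$, form a bounded set. If $\mathbb F=\overline{\mathbb F}_p$, they are periodic in $s$.*

*Proof.* By Dieudonné-Manin, $D$ has a basis fixed by $p^{q\alpha}\sigma^q$ for some $q\ge1$. This gives boundedness. If $\mathbb F=\overline{\mathbb F}_p$, then in this basis $y$ is defined over the Witt vectors of a finite field. □

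## 2.3 Kisin's functor

Until the end of section 3, $V$ is a crystalline representation of dimension $h$ without $G$-structure. Put $D=D_{\rm cris}(V)$ and $\Xi=D\otimes B^+_{\rm dR}\subset V\otimes B_{\rm dR}$. The bundle $\mathcal E(V):=\mathcal E(D)$ is the modification of $V\otimes\mathcal O_X$ at $\xi=0$ defined by $\Xi$. Its degree is the sum of the Hodge-Tate weights. These weights are all $\ge0$ if and only if $V\subset\Xi$.

For a lattice $T\subset V$, enlarge $K$ so that $T$ is stable, and let $\mathfrak M(T)$ be its Kisin module. Then $\mathrm{red}(T)=\mathfrak M(T)/u\mathfrak M(T)$. Let $\mathcal M(T)$ be the base change of $\mathfrak M(T)$ along the $W$-linear map $W[[u]]\to A$ sending $u$ to $[\pi_K^\flat]$. We use the following known facts.

- **(M1)** $\mathcal M(T)$ is finite free, and $\mathcal M(T)[1/\omega]=T\otimes A[1/\omega]$ compatibly with Frobenius. It is a $\otimes$-functor of the pair $(T,\Xi)$, for all linear maps respecting $\Xi$, whether Galois-equivariant or not. This is Fargues' theorem applied to $\varphi^*\mathcal M(T)$; see [1, 4.26, 4.28, 4.34].
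- **(M2)** $N(V)=\mathcal M(T)[1/p]$ is an exact functor of the crystalline representation $V$. The crystalline comparison isomorphism identifies $N(V)\otimes B_{[1,\infty]}$ with $D\otimes B_{[1,\infty]}$, and $\mathrm{red}(T)$ is the set of values of $\mathcal M(T)$ at $\infty$. See [9, 1.2.6, 2.1.5] and [14, 3.2].

In particular red preserves inclusions, and commutes with multiplication by $p$, tensor products and determinants. An element $\gamma\in\mathrm{Gal}_K$ carries $\mathcal M(T)$ to $\mathcal M(\gamma T)$ and acts trivially on $D$ and $\mathbb F$. Hence
$$\mathrm{red}(\gamma T)=\mathrm{red}(T).\tag{2.1}$$

Suppose that the weights lie in $[-m,m]$, and let $\Phi$ be a matrix of the Frobenius of $\mathcal M(T)$. Then
$$\xi^m\Phi^{\pm1}\in\mathrm M_h(A)\qquad\text{and}\qquad\omega^m\mathcal M(T)\subset T\otimes A\subset\omega^{-m}\mathcal M(T).\tag{2.2}$$
The first assertion is the usual height bound. For the second, apply (M1) to the maps from $\mathbb Z_p$ to $T(m)$ and $T^\vee(m)$, using $\mathcal M(\mathbb Z_p(1))=\omega^{-1}A(1)$.

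By (M1), every $z\in V\cap\Xi$ lies in $N(V)$. We set $\mathrm{sp}(z)=z(\infty)\in D^{\sigma=1}$. This is compatible with morphisms and tensor products. Applied to $\mathrm{End}(V)$, it gives an algebra homomorphism
$$\mathrm{sp}:\mathcal R(V)=\{g\in\mathrm{End}(V):g\Xi\subset\Xi\}\longrightarrow\mathrm{End}(D,\sigma).$$
It agrees with $D_{\rm cris}$ on Galois-equivariant endomorphisms, and
$$\mathrm{red}(gT)=\mathrm{sp}(g)\,\mathrm{red}(T)\qquad\text{for }g\in\mathcal R(V)^\times.\tag{2.3}$$

# 3 The Harder-Narasimhan flow

## 3.1 The algorithm

Put $\mathcal E=\mathcal E(V)$. The *pieces* of a flag of subbundles $0=\mathcal E_0\subsetneq\dots\subsetneq\mathcal E_n=\mathcal E$ are the quotients $\mathcal E_i/\mathcal E_{i-1}$. A *weight* assigns a rational number to each piece. Its *gaps* are the differences between the number on the $i$-th piece and the number on the $(i+1)$-th. A $\mathbb Q$-filtration is thus a flag with a weight whose gaps are positive.

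A filtration $\mathcal F$ of the vector space $V$ gives, by saturation, a filtration $(\mathcal Q_0,w_0)$ of $\mathcal E$. Set $t_0=0$. Given a time $t_j$ and a filtration $(\mathcal Q_j,w_j)$, proceed as follows.

1. Refine $\mathcal Q_j$ to a flag $\mathcal P_j$ by the Harder-Narasimhan filtrations of its pieces. Let $\alpha_j$ be the weight on $\mathcal P_j$ given by the slopes, and view $w_j$ as a weight on $\mathcal P_j$. The gaps of $w_j+s\alpha_j$ are positive for small $s>0$.
2. If they are positive for all $s>0$, stop and put $l=j$.
3. Otherwise, let $\theta_j$ be the first $s>0$ at which a gap vanishes. Put $t_{j+1}=t_j+\theta_j$ and $w_{j+1}=w_j+\theta_j\alpha_j$. Obtain $\mathcal Q_{j+1}$ from $\mathcal P_j$ by merging the pieces on which $w_{j+1}$ takes the same value.

Pieces that are merged together have strictly increasing slopes.

**Proposition 3.1.** *The algorithm stops, after a number of steps bounded in terms of $\mathcal Q_0$.*

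*Proof.* Let $E_j\in\frac1{h!}\mathbb N$ be the sum of $\mathrm{rank}\cdot\mathrm{slope}^2$ over the pieces of $\mathcal P_j$. The Harder-Narasimhan polygon of a successive extension lies on or below that of the direct sum. By strict convexity, $E_{j+1}\le E_j$, with equality only if each piece of $\mathcal Q_{j+1}$ has the same slopes as the direct sum of the pieces merged into it.

So $E_j$ drops at most $h!E_0$ times. Between two drops, the collection of the $h$ affine functions $w_j+(t-t_j)\alpha_j$, counted with ranks as multiplicities, does not change. Every collision is a crossing of two distinct such functions, and there are fewer than $h^2$ crossings. □

The slopes $\alpha_l$ are non-increasing, so $\mathcal P_l$ refines the Harder-Narasimhan filtration of $\mathcal E$. By 2.2, it comes from a flag of subisocrystals of $D$. Split this flag by subisocrystals, and let $\chi$ be the resulting grading of $D$ with weight
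$$w_l-t_l\alpha_l.$$

**Definition 3.1.** We set $\mathrm{red}_\infty(\mathcal F)=\mathcal F_\chi$.

This does not depend on the splitting, since $w_l-t_l\alpha_l$ is strictly decreasing on the pieces of any given slope.

**Example 3.1.** Let $\mathcal F$ have weight $1$ on a subspace $V'$ and $0$ on $V/V'$. Suppose that the two pieces of $\mathcal E$ are semistable of slopes $\alpha'<\alpha''$. There is one collision, at time $1/(\alpha''-\alpha')$. The filtration $\mathrm{red}_\infty(\mathcal F)$ gives the isoclinic part of $D$ of slope $-\alpha$ the weight
$$\frac{\alpha''-\alpha}{\alpha''-\alpha'}.$$
For an elliptic curve and a general line $V'$, we have $(\alpha',\alpha'')=(0,1)$. We recover the weights $1$ and $0$ on the étale and multiplicative parts in the ordinary case, and $\frac12$ in the supersingular case.

## 3.2 Trajectories

Let $R=B_{[1,1]}$ and $R^\circ=\{f\in R:v_1(f)\ge0\}$. A *lattice* in a finite free $R$-module is the $R^\circ$-span of a basis. If two lattices have bases related by a matrix $g$, put
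$$d(L,L')=\max(-v_1(g),-v_1(g^{-1})).$$
This is a distance, invariant under linear isomorphisms. We identify lattices over $\mathbb Z_p$ or $W$ with their $R^\circ$-spans.

Let $\mathcal H$ be a bundle on $Y$ with a $\varphi$-semilinear bijection, for each $s\in\mathbb Z$, from its sections over the circle $p^{s+1}$ to its sections over the circle $p^s$. Write $H$ for the sections over the circle $1$. Bundles on $X$ are examples. So is $\mathcal N=N(V)\otimes\mathcal O_Y$, which equals $V\otimes\mathcal O_Y$ over $(0,1]$ and $\mathcal E$ over $[1,\infty)$. So is the graded bundle of $\mathcal N$ for the saturation of a flag of $V$.

**Definition 3.2.** Let $I\subset\mathbb Z$ be an interval and $e$ a basis of $\mathcal H$ over the convex hull of $p^I$. The lattices $L_s\subset H$ spanned by $\varphi^s(e)$, for $s\in I$, form a *trajectory* of $\mathcal H$. Its *speed* is $\sup_sd(L_s,L_{s+1})$.

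If $\mathcal H$ comes from $X$, a shift of a trajectory is a trajectory. A basis of a $W$-lattice $y\subset D$ gives the trajectory $\sigma^sy$ of $\mathcal E(D)$, of speed $d(y,\sigma y)$. The following maximum principle is our main tool.

**Lemma 3.2.** *If $L$ and $L'$ are trajectories of $\mathcal H$ on $[a,b]$, both of speed $\le\beta$, then*
$$d(L_s,L'_s)\le d(L_a,L'_a)+4\beta p^{s-b}\qquad(a\le s\le b).$$

*Proof.* Let $g$ relate the two bases. The function $f(r)=\max(-v_r(g),-v_r(g^{-1}))$ is convex, and $f(p^s)=d(L_s,L'_s)$. The slope of its chord over $[p^a,p^s]$ is at most the slope of its chord over $[p^{b-1},p^b]$. The latter is at most $2\beta/(p^b-p^{b-1})\le4\beta p^{-b}$. □

**Lemma 3.3.** *Let $L(T)$ be the trajectory of $\mathcal N$ on $\mathbb Z$ given by a basis of $\mathcal M(T)$. Then:*

1. *its speed is at most $m$;*
2. *$d(L(T)_s,T)\to0$ as $s\to-\infty$, uniformly in $T$;*
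3. *$L(T)_s=\sigma^s\mathrm{red}(T)$ for $s\gg0$.*

*Proof.* The first two points follow from (2.2), since $v_r(\xi)\le1$ and $v_r(\omega)\le rv(\epsilon^{1/p}-1)$. The third follows from (M2) and (P2). □

In the next two lemmas, a *flagged bundle* is a direct sum of bundles, each equipped with a flag. Splittings $\mathrm{Gr}\,H\to H$ and gaps are taken summand by summand.

**Lemma 3.4.** *Let $\iota,\iota'$ be two splittings and $u=\iota'^{-1}\iota$. Let $L$ range over a bounded set of lattices in $\mathrm{Gr}\,H$. There is a constant $c$ such that, for every integral weight $w$ with gaps $\ge g\ge0$, the matrices of $u^{\pm1}-1$ in a basis of $p^{-w}L$ have valuation $\ge g-c$. In particular*
$$d(\iota p^{-w}L,\iota'p^{-w}L)\le\max(0,c-g).$$

*Proof.* These are the matrices of $p^w(u^{\pm1}-1)p^{-w}$ in a basis of $L$. Each nonzero block of $u^{\pm1}-1$ maps a piece to an earlier piece of the same summand. The conjugation therefore multiplies it by a multiple of $p^g$. □

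**Lemma 3.5.** *Let $\mathcal H$ be a flagged bundle on $X$ with semistable pieces of slopes $\alpha$. Write $\mathrm{Gr}\,\mathcal H=\mathcal E(D')$ with $D'$ graded. Fix a splitting $\iota$ over $R$ and a lattice $y\subset D'$. There is a constant $g_0$ with the following property.*

*Let $w$ be an integral weight and $I\subset\mathbb Z$ an interval bounded above. Suppose that the gaps of $w+s\alpha$ are $\ge g_0$ for $s\in I$, and that they tend to infinity if $I$ is infinite. Then $\iota p^{-w}\sigma^sy$, for $s\in I$, is a trajectory of $\mathcal H$, of speed at most $d(y,\sigma y)$.*

*Proof.* By Lemma 2.2, $p^{-w}\sigma^sy=p^{-\lfloor w+s\alpha\rfloor}y_s$ with $y_s$ bounded. By Lemma 3.4 we may therefore change $\iota$, and assume that it extends to a splitting over $[1,p]$. Then $\iota_s=\varphi^{-s}\iota\varphi^s$ is a splitting over $[p^s,p^{s+1}]$.

Let $\bar e$ be a basis of $p^{-w}y$ and put $e_s=\iota_s(\bar e)$. If $e_s=e_{s-1}u_s$ on the circle $p^s$, then $\varphi^s(u_s)$ is the matrix of the fixed automorphism $\iota_{-1}^{-1}\iota_0$ in the basis $\sigma^s\bar e$. For $g_0$ large, Lemma 3.4 shows that Lemma 2.1 applies. The resulting basis has the required trajectory. □

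**Lemma 3.6.** *Suppose that $\mathcal H=\mathcal E(D')$ over $[p^b,\infty)$, and let $L'$ be a trajectory of finite speed on $(-\infty,b]$. There are a trajectory $L$ of finite speed on $\mathbb Z$ and a lattice $y\subset D'$ such that*
$$d(L_s,L'_s)\to0\ \text{ as }s\to-\infty,\qquad L_s=\sigma^sy\ \text{ for }s\gg0.$$

*Proof.* Let $e'$ be the basis defining $L'$ and $f$ a basis of $D'$. By (P4), $f=e'g_0g_\infty$ on the circle $p^b$, with $g_0$ invertible over $B_{[0,p^b]}$ and $g_\infty$ invertible over $B_{[p^b,\infty]}$. The bases $e'g_0$ and $fg_\infty^{-1}$ glue and define $L$. Let $y$ be spanned by $fg_\infty(\infty)^{-1}$. The two assertions follow from (P1) and (P2), and they imply that the speed is finite. □

## 3.3 The reduction of a cone

Let $S\subset\mathrm{GL}(V)$ be a split torus, and run the algorithm on $\mathcal F_\lambda$ for $\lambda\in X_*(S)_{\mathbb Q}$. There are finitely many possible flags $\mathcal Q_0$. The flag $\mathcal Q_j$ determines $\mathcal P_j$, and $\mathcal Q_{j+1}$ is a subflag of $\mathcal P_j$. By Proposition 3.1, finitely many sequences of flags occur.

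For a given sequence, $t_j$ and $w_j$ are rational linear functions of $\lambda$. The sequence itself is determined by the order of the weights of $\lambda$ and, at each step, by the order of the times at which the gaps would vanish. It is thus determined by the signs of finitely many rational linear forms.

We can therefore choose a complete rational simplicial fan such that the sequence of flags is constant on the relative interior of each cone. Choose generators of its rays so divisible that, for every cone, the functions $t_j$, $w_j$ and $t_l\alpha_l$ are integral on its generators. Each cone gives a free monoid $\Lambda\simeq\mathbb N^k$, and $X_*(S)$ is a finite union of translates of these monoids.

Fix one such $\Lambda$, and a splitting of its last flag $\mathcal P_l$ by subisocrystals. The grading $\chi(\lambda)$ of 3.1 is then a cocharacter of $\mathrm{Aut}(D,\sigma)$ which is additive in $\lambda$. We write $\lambda\to\infty$, or say that $\lambda$ is large, when all $k$ coordinates of $\lambda$ are large. A linear form which is positive on the relative interior of the cone tends to infinity with $\lambda$. This applies to $\theta_j$ and to the gaps of $w_j$ on $\mathcal Q_j$.

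**Proposition 3.7.** *Let $T\subset V$ be any lattice. The lattice $p^{\chi(\lambda)}\mathrm{red}(p^{-\lambda}T)$ stays bounded for large $\lambda\in\Lambda$. If $\mathbb F=\overline{\mathbb F}_p$, there is $q\ge1$ such that, for large $\lambda$, it depends only on $\lambda$ modulo $q$.*

*Proof.* Write $L^\lambda=L(p^{-\lambda}T)$. By splitting Harder-Narasimhan filtrations, fix identifications
$$\mathrm{Gr}_{\mathcal Q_j}\mathcal E=\mathrm{Gr}_{\mathcal P_j}\mathcal E=\mathcal E(D_j),$$
where $D_j$ is a graded isocrystal and $D_l=\mathrm{Gr}_{\mathcal P_l}D$. Fix splittings $\kappa_j$ of $\mathcal Q_j$ over $R$, taking for $\kappa_0$ the one given by $S$. Each $\kappa_j$ is also a splitting of $\mathcal P_j$. Below, $\beta$ denotes a bound, independent of $\lambda$, for the speeds involved.

We first suppose $\mathbb F=\overline{\mathbb F}_p$. At finitely many points we restrict $\lambda$ to a congruence class, the finitely many classes being treated separately. We prove the following by induction on $j$.

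> **$(C_j)$** There are a trajectory $\bar L$ of finite speed on $\mathbb Z$ of $\mathrm{Gr}_{\mathcal Q_j}\mathcal E$ (of $\mathrm{Gr}_{\mathcal Q_0}\mathcal N$ if $j=0$) and a lattice $y_j\subset D_j$, with $\bar L_s=\sigma^sy_j$ for $s\gg0$, such that
> $$\varepsilon(s):=\limsup_{\lambda\to\infty}\ d\big(L^\lambda_{t_j+s},\ \kappa_jp^{-w_j}\bar L_s\big)$$
> vanishes for every $s\in\mathbb Z$.

*Step 1: it suffices to find such $\bar L$ and $y_j$ with $\varepsilon(s)\to0$ as $s\to-\infty$.* Fix $a<b$ and split $\mathcal Q_j$ over $[p^a,p^b]$. Apply this splitting to $p^{-w_j}\bar e$, where $\bar e$ is the basis defining $\bar L$. We obtain a trajectory on $[a,b]$ of $\mathcal E$, or of $\mathcal N$ if $j=0$. By Lemma 3.4, it equals $\kappa_jp^{-w_j}\bar L_s$ for large $\lambda$.

For large $\lambda$, the sequence $L^\lambda_{t_j+s}$ is a trajectory on $[a,b]$ of the same bundle, because $t_j\to\infty$ if $j\ge1$. Lemma 3.2 gives
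$$\varepsilon(s)\le\varepsilon(a)+4\beta p^{s-b}.$$
Let $a\to-\infty$ and $b\to\infty$.

*Step 2: the case $j=0$.* The constant sequence $\kappa_0^{-1}T$, for $s\le0$, is a trajectory of $\mathrm{Gr}_{\mathcal Q_0}\mathcal N$. Apply Lemma 3.6 to it to get $\bar L$ and $y_0$. Since $\kappa_0p^{-w_0}\kappa_0^{-1}T=p^{-\lambda}T$, Lemma 3.3(2) shows that $\varepsilon(s)\to0$ as $s\to-\infty$.

*Step 3: from $j$ to $j+1$.* Write $\theta=\theta_j$ and put $L'_s=\kappa_jp^{-w_j}\sigma^sy_j$. A gap of $w_j+s\alpha_j$ is an affine function of $s$. At $s=0$, it either tends to infinity with $\lambda$, or vanishes and increases with $s$. At $s=\theta$, it either tends to infinity with $\lambda$, or vanishes and decreases with $s$.

By Lemma 3.5, there is thus a constant $s_0$ such that $L'$ is a trajectory of $\mathcal E$ on $[s_0,\theta-s_0]$ for large $\lambda$. Enlarge $s_0$ so that $\bar L_{s_0}=\sigma^{s_0}y_j$. By $(C_j)$ and Lemma 3.2, for each fixed $s\le-s_0$,
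$$\limsup_{\lambda\to\infty}\ d\big(L^\lambda_{t_{j+1}+s},L'_{\theta+s}\big)\le4\beta p^{s+s_0}.\tag{3.1}$$
Moreover
$$L'_{\theta+s}=\kappa_jp^{-w_{j+1}}\sigma^sy,\qquad\text{where }y=p^{\theta\alpha_j}\sigma^\theta y_j.$$
By Lemma 2.2, we may restrict $\lambda$ to a congruence class on which $y$ is constant.

The flag $\mathcal P_j$ makes $\mathrm{Gr}_{\mathcal Q_{j+1}}\mathcal E$ a flagged bundle. Choose a splitting $\iota$ of it over $R$. Then $\iota$ commutes with $p^{-w_{j+1}}$, and $\kappa_{j+1}\iota$ is a second splitting of $\mathcal P_j$. By Lemmas 2.2 and 3.4, for each fixed $s\ll0$ and large $\lambda$,
$$L'_{\theta+s}=\kappa_{j+1}p^{-w_{j+1}}\,\iota\sigma^sy.\tag{3.2}$$

The slopes are strictly increasing in each summand of this flagged bundle, so the gaps of $s\alpha_j$ there tend to infinity as $s\to-\infty$. By Lemma 3.5, the sequence $\iota\sigma^sy$, for $s\ll0$, is a trajectory of $\mathrm{Gr}_{\mathcal Q_{j+1}}\mathcal E$. Lemma 3.6 turns it into a new $\bar L$ and a lattice $y_{j+1}$. By (3.1) and (3.2), the new $\varepsilon(s)$ tends to $0$ as $s\to-\infty$. Step 1 gives $(C_{j+1})$.

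*Step 4: conclusion.* Let $\kappa:D_l\simeq D$ be the chosen splitting by subisocrystals, and put
$$y^\lambda=\kappa p^{-w_l}\sigma^{-t_l}y_l\subset D.$$
Each gap of $w_l+a\alpha_l$ tends to infinity with $\lambda$ or with $a$. So for a fixed large $a$, Lemma 3.4 and $(C_l)$ give
$$d\big(L^\lambda_{t_l+a},\sigma^{t_l+a}y^\lambda\big)\to0\qquad(\lambda\to\infty).$$
By Lemma 3.2 with $b\to\infty$, this distance bounds $d(L^\lambda_s,\sigma^sy^\lambda)$ for all $s\ge t_l+a$. For $s\gg0$, the latter is the integer $d(\mathrm{red}(p^{-\lambda}T),y^\lambda)$, by Lemma 3.3(3). Hence $\mathrm{red}(p^{-\lambda}T)=y^\lambda$ for large $\lambda$. Finally,
$$p^{\chi(\lambda)}y^\lambda=\kappa p^{-t_l\alpha_l}\sigma^{-t_l}y_l$$
is periodic by Lemma 2.2.

*Step 5: general $\mathbb F$.* Choose the lattices $y_j\subset D_j$ arbitrarily. We show by induction that $d(L^\lambda_{t_j},\kappa_jp^{-w_j}y_j)$ is bounded for large $\lambda$. For $j=0$, this follows from Lemma 3.3(1) and (2).

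Define $L'$, $s_0$, $y$ and $\iota$ as in Step 3, where $y$ now varies in a bounded set. The distance $d(L^\lambda_{t_j+s},L'_s)$ is bounded at $s=0$, hence at $s=s_0$. By Lemma 3.2 it is bounded at $s=\theta-s_0$, hence at $s=\theta$. By Lemma 3.4, $L'_\theta$ is at bounded distance from $\kappa_{j+1}p^{-w_{j+1}}\iota y$, and so from $\kappa_{j+1}p^{-w_{j+1}}y_{j+1}$. This completes the induction.

Step 4 with $a=0$ now bounds $d(\mathrm{red}(p^{-\lambda}T),y^\lambda)$, and $p^{\chi(\lambda)}y^\lambda$ is bounded by Lemma 2.2. □

# 4 Crystalline representations with $G$-structure

We return to the notation of the introduction. Fix a closed embedding $\tau:G\to\mathrm{GL}_h$ over $\mathbb Z_p$. Lattices and filtrations with $G$-structure are determined by their values at $\tau$, where we also measure distances.

## 4.1 The reduction of filtrations

**Lemma 4.1.** *Let $\lambda$ be a cocharacter of $G_{\mathbb Q_p}$. As $\tau'$ runs through $\mathrm{Rep}_{\mathbb Q_p}G$, the filtrations $\mathrm{red}_\infty(\mathcal F_\lambda(\tau'))$ form a filtration $\mathrm{red}_\infty(\mathcal F_\lambda)$ of the fiber functor of $D$. It is split by a rational cocharacter of $J$.*

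*Proof.* Let $T\subset V(\tau')$ be a lattice and $y_n=\mathrm{red}(p^{-n\lambda}T)$. By Proposition 3.7 for a ray, $y_n$ is at bounded distance from $p^{-\lfloor n\chi\rfloor}y_0$, with $\chi$ as in Definition 3.1. Therefore
$$\mathrm{red}_\infty(\mathcal F_\lambda(\tau'))^{\ge\gamma}=\{z:\text{ for some }c,\ p^{c-\lfloor n\gamma\rfloor}z\in y_n\text{ for all }n\ge0\}.\tag{4.1}$$
This formula gives functoriality in $\tau'$. It also gives compatibility with tensor products, since red commutes with them and the tensor product of two such sequences has the same form, for the tensor product grading. Exactness is automatic, as $\mathrm{Rep}_{\mathbb Q_p}G$ is semisimple.

Let $G_D\simeq G_{K_0}$ be the automorphism group of the fiber functor of $D$. The splittings of our filtration form a torsor under $U'(K_0)$, where $U'$ is the unipotent radical of its stabilizer in $G_D$; see [2]. Frobenius acts compatibly on the group and on the torsor. The quotients of the lower central series of $U'$ are isocrystals, on which $\sigma-1$ is surjective. So some splitting is fixed by Frobenius, and it is a rational cocharacter of $J$. □

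**Lemma 4.2.** *Let $S\subset G_{\mathbb Q_p}$ be a split torus, and let $\Lambda$ be one of the monoids of 3.3 for $V(\tau)$. The splitting of $\mathcal P_l$ can be chosen so that all the $\chi(\lambda)$ are cocharacters of one split torus of $J$.*

*Proof.* Take $\lambda_0$ in the interior of $\Lambda$, and split $\mathrm{red}_\infty(\mathcal F_{\lambda_0})$ by a rational cocharacter $\chi_0$ of $J$. Let $S'\subset G_D$ be the torus generated by $\chi_0$ and the Newton cocharacter. Its eigenspaces in $D(\tau)$ split $\mathcal P_l$, and we use them to define $\chi$.

Let $\lambda$ be any interior element. The torus $S'$ stabilizes $\mathrm{red}_\infty(\mathcal F_\lambda)(\tau)$. It thus lies in the parabolic subgroup of $G_D$ attached to $\mathrm{red}_\infty(\mathcal F_\lambda)$, and so in one of its Levi subgroups. The corresponding splitting commutes with $S'$. As the filtration has a single jump on each eigenspace of $S'$, this splitting is $\chi(\lambda)$.

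Hence $\chi(\lambda)$ factors through $G_D$. It commutes with Frobenius, so it is a cocharacter of $J$. These cocharacters commute with each other, and every element of $\Lambda$ is a difference of interior elements. □

## 4.2 Apartments

*Proof of Theorem 1.1.* The group $X_*(S)$ is a finite union of translates of the monoids $\Lambda\simeq\mathbb N^k$, and a translation amounts to a change of $x$. It suffices to decompose each $\Lambda$, for every $x$. We argue by induction on $k$, the case $k=0$ being trivial.

Choose $\chi$ by Lemma 4.2. By Proposition 3.7, there are $n_0$ and $q$ such that $p^{\chi(\lambda)}\mathrm{red}(p^{-\lambda}x)$ depends only on $\lambda$ modulo $q$ when all coordinates of $\lambda$ are $\ge n_0$. For general $\mathbb F$, it is bounded there.

This region is a finite union of translates of $q\Lambda$. On each of them, the first assertion holds with $\chi_i=\chi$. Applying it to the multiples of any $\lambda\in q\Lambda$ and using (4.1), we get $\mathcal F_{\chi(\lambda)}=\mathrm{red}_\infty(\mathcal F_\lambda)$. The rest of $\Lambda$ is a finite union of translates of its proper faces, to which the induction hypothesis applies. □

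*Remark* 1. Suppose $\mathbb F\ne\overline{\mathbb F}_p$. Take a principally polarized abelian variety $\mathcal A$ over $\mathbb F$ whose $p$-divisible group has no model over a finite field, such as a Moret-Bailly surface with transcendental parameter. Lift it so that the Hasse invariant has small valuation. The anticanonical tower [15, 3.2] gives a ray of lattices whose special fibers are the $\mathcal A^{(p^{-n})}$. Their $p$-divisible groups are pairwise non-isomorphic, since an isomorphism would descend them to a finite field. The reduction of this ray therefore meets infinitely many $J(\mathbb Q_p)$-orbits, and the exact equality of Theorem 1.1 fails.

## 4.3 Unipotent orbits

Let $P$ and $U$ be as in Theorem 1.2, and let $\mathfrak u\subset\mathfrak p\subset\mathfrak g$ be the Lie algebras over $\mathbb Q_p$. Every $P$-stable subquotient $E$ of $\mathfrak g$ is crystalline. Call $E$ *$U$-bounded* if the lattices $\mathrm{red}(uT)$, for $u\in U(\mathbb Q_p)$, form a bounded set. This does not depend on the lattice $T\subset E$, since red preserves inclusions and commutes with $p$.

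**Lemma 4.3.** *If $E$ is $U$-bounded and $E'\subset E$ is $P$-stable, then $E'$ and $E/E'$ are $U$-bounded.*

*Proof.* The lattices $\mathrm{red}(u(T\cap E'))$ lie in $\mathrm{red}(uT)$, hence in a fixed lattice. Their determinant does not depend on $u$, because $u$ is unipotent. So they form a bounded set. Similarly, the reductions of the images of $uT$ in $E/E'$ contain a fixed lattice and have constant determinant. □

**Proposition 4.4.** *If $\mathfrak g$ is $U$-bounded, then the Hodge-Tate weights of $\mathfrak u$ are $\ge0$.*

*Proof.* We may assume $U\neq1$. The quotients of the lower central series of $\mathfrak u$ are quotients of tensor powers of $\mathfrak a=\mathfrak u/[\mathfrak u,\mathfrak u]$. It therefore suffices to treat $\mathfrak a$.

Let $\eta$ be a cocharacter defining $P$, let $e=d\eta(1)$, and put $E=(\mathbb Q_pe+\mathfrak u)/[\mathfrak u,\mathfrak u]$. This is an extension of the trivial representation of $P$ by $\mathfrak a$, and it is $U$-bounded by Lemma 4.3. The group $U(\mathbb Q_p)$ acts trivially on $\mathfrak a$. It acts transitively on $e+\mathfrak a$, because $\mathrm{ad}(e)$ is invertible on $\mathfrak a$.

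Suppose that some $Z\in\mathfrak a$ does not lie in $\Xi(\mathfrak a)$. Then $Z$ is a $\varphi$-invariant meromorphic section of $\mathcal E(\mathfrak a)$ with a pole at every $\xi_j$. By (M2), it has a pole at $\xi_j$ as a section of $N(\mathfrak a)$ for every $j\ge1$.

Write $\widetilde W=W(C^\flat)$. By exactness of $N$, there is an element $e+z\in N(E)$ with $z\in\mathfrak a\otimes\widetilde W[1/p]$. Choose a lattice $T\subset\mathfrak a$ with $Z\in T$ and $z\in T\otimes\widetilde W$. The lattices
$$T_n=T\oplus\mathbb Z_p(e+p^{-n}Z)$$
lie in one $U(\mathbb Q_p)$-orbit, so their reductions are bounded. Hence there are a constant $c$ and elements $m_n\in\mathcal M(T_n)$ whose images $f_n\in\mathcal M(\mathbb Z_p)=A$ satisfy $f_n(\infty)=p^c$.

Write $m_n=f_n(e+z)+m'_n$ with $m'_n\in N(\mathfrak a)$. As $m_n\in T_n\otimes\widetilde W$, we have
$$p^nm'_n\equiv f_nZ\pmod{p^nT\otimes\widetilde W}.$$
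In particular $p^nm'_n$ lies in $N(\mathfrak a)\cap(T\otimes\widetilde W)=\mathcal M(T)$. Let $a/\omega^m$, with $a\in A$, be any coordinate of $Z$ in a basis of $\mathcal M(T)$. Since $A\cap p^n\widetilde W=p^nA$, we obtain
$$f_na\in\omega^mA+p^nA.$$

Given $j\ge1$, choose a coordinate with a pole at $\xi_j$. Write $a=\xi_j^ia'$ with $a'\notin\xi_jA$, so that $\xi_j^{i+1}$ divides $\omega^m$. The ring $A/p^n$ has no $\xi_j$-torsion, so $f_na'\in\xi_jA+p^nA$. Thus $f_n\to0$ in $A/\xi_j\simeq\mathcal O_C$.

It follows by induction on $k$ that $f_n\to0$ $p$-adically in $A/\xi_1\cdots\xi_k$. Indeed, if $f_n-\xi_1\cdots\xi_{k-1}g_n\to0$ in $A$, then $g_n\to0$ in $A/\xi_k$, where $\xi_1\cdots\xi_{k-1}$ is nonzero. Since $\xi_j(\infty)=p$, evaluation at $\infty$ gives $p^c\in p^kW$ for every $k$. This is a contradiction. □

*Proof of Theorem 1.2.* Clearly (1) implies (2). Under (3), and under (2) by Proposition 4.4, the weights of $\mathfrak u$ are $\ge0$. We assume this from now on.

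Then $\mathfrak u\subset\Xi(\mathfrak u)$, so $\tau(\mathfrak u)\subset\mathcal R(V(\tau))$. For $Z\in\mathfrak u$, the element $\mathrm{sp}(Z)\in D_{\rm cris}(\mathfrak u)^{\sigma=1}$ is a nilpotent endomorphism of $D(\tau)$. By (2.3),
$$\mathrm{red}(\exp(Z)x)=\exp(\mathrm{sp}(Z))\,\mathrm{red}(x).\tag{4.2}$$
If $D_{\rm cris}(\mathfrak u)$ has no slope $0$, then $\mathrm{sp}(Z)=0$. So (3) implies (1).

Suppose instead that its part $D^0$ of slope $0$ is nonzero. The elements of $\mathfrak u$ are global sections of $\mathcal E(\mathfrak u)$ which generate it generically. Some $Z$ therefore has a nonzero component in the trivial bundle $\mathcal E(D^0)$. This component is constant, so $\mathrm{sp}(Z)\ne0$. Applying (4.2) to $p^{-n}Z$ shows that red is unbounded on every orbit. So (2) implies (3). □

*Remark* 2. Let $G$ be the restriction of scalars of $\mathrm{GL}_2$ from the unramified cubic extension of $\mathbb Z_p$. Let $\rho$ be diagonal, with Hodge-Tate cocharacter $((1,0),(1,0),(0,1))$. The Fargues parabolic is the upper Borel subgroup [14, Proposition 5.6], and $\mathfrak u$ has weights $1,1,-1$. For this abelian $V$, the map red is unbounded on every $U_{\mathcal F_{\rm F}}(\mathbb Q_p)$-orbit.

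# 5 A particular case: the ordinary case

## 5.1 A criterion for ordinarity

Let $\delta$ be the sum of the positive roots. Then $\langle\delta,\mu\rangle$ is the sum of the positive Hodge-Tate weights of $\mathfrak g$, and $\langle\delta,\nu\rangle$ is the degree of the part of $\mathcal E(\mathfrak g)$ of positive slopes. Since $\nu\le\mu^\#$ by [14, Proposition 4.25], $V$ is ordinary if and only if these two numbers agree.

We use two results of [14] about an ordinary $V$.

- **(O1)** The functor $\mathcal E$ takes the Fargues filtration to the Harder-Narasimhan filtration [14, Proposition 4.18(3)].
- **(O2)** The image of red lies in $\mathcal L(D,\mu)$, on which $J(\mathbb Q_p)$ acts transitively. The first assertion is [14, Corollary 4.26]. The second is the Hodge-Newton decomposition; see [12] and [14, Propositions 4.11, 5.12, 5.13].

**Lemma 5.1.** *Let $P$ be a parabolic subgroup containing the image of $\rho$. The following are equivalent:*

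1. *$V$ is ordinary and $P=P_{\mathcal F_{\rm F}}$;*
2. *$\mathfrak u$ satisfies condition (3) of Theorem 1.2, and the image of $\rho$ in $P/U$ is central.*

*Proof.* Assume (1). By (O1), $\mathcal E(\mathfrak u)$ is the part of $\mathcal E(\mathfrak g)$ of positive slopes, and $\mathcal E(\mathfrak p/\mathfrak u)$ has slope $0$. So the sum of the weights of $\mathfrak u$ equals the sum of the positive weights of $\mathfrak g$. Hence the weights of $\mathfrak u$ are $\ge0$, and those of $\mathfrak p/\mathfrak u$ are $\le0$. The latter have sum $0$, so they vanish. A crystalline representation with zero weights is unramified, and here this means trivial. Thus the image of $\rho$ in $P/U$ is central.

Assume (2). The bundle $\mathcal E(\mathfrak u)$ is generically generated by global sections, so its slopes are $\ge0$, hence $>0$. The representation $\mathfrak p/\mathfrak u$ is trivial, and $\mathfrak g/\mathfrak p\simeq\mathfrak u^\vee$. Therefore $\langle\delta,\mu\rangle=\deg\mathcal E(\mathfrak u)=\langle\delta,\nu\rangle$, and $V$ is ordinary. By (O1), $P$ and $P_{\mathcal F_{\rm F}}$ have the same Lie algebra. □

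## 5.2 The retraction

A parabolic subgroup has a Levi decomposition $P=U\rtimes M$ over $\mathbb Z_p$, and the Iwasawa decomposition gives
$$U(\mathbb Q_p)\backslash\mathcal L(V)=M(\mathbb Q_p)/M(\mathbb Z_p).\tag{5.1}$$

*Proof of Theorem 1.3.* (1) ⇒ (2). Let $P=P_{\mathcal F_{\rm F}}$. By Lemma 5.1, the weights of $\mathfrak p$ are $\ge0$. So for every representation $\tau'$, the algebra $\mathcal R(V(\tau'))$ contains the image of $\mathfrak p$. As $P$ is connected, its group of units contains the image of $P$. The linear maps $\mathrm{sp}$ thus define a homomorphism of algebraic groups $\mathrm{sp}:P\to J$. By (2.3), red is equivariant for it. By the proof of Theorem 1.2, it is trivial on $U$.

On the graded object of the Fargues filtration of $V(\tau)$, the group $M$ acts faithfully and commutes with Galois. The action induced by $\mathrm{sp}$ on the graded isocrystal is obtained from this one by the faithful linear functor $D_{\rm cris}$. So $\mathrm{sp}:M\to J$ is injective. The group $J$ is a form of the centralizer of the Newton cocharacter. It is therefore connected, and it has dimension $\dim M$ by (O1). Hence $M\simeq J$.

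By (5.1) and (O2), red induces an equivariant surjection
$$M(\mathbb Q_p)/M(\mathbb Z_p)\longrightarrow\mathcal L(D,\mu).$$
The stabilizer of the image of the base point is compact, and it contains the maximal compact subgroup $M(\mathbb Z_p)$. The two groups are equal, so the map is bijective.

(2) ⇒ (3) is clear.

(3) ⇒ (1). Let $\gamma$ lie in the image of $\rho$. By (2.1), $\gamma$ preserves every $U(\mathbb Q_p)$-orbit.

We first show that $\gamma\in P$. Let $\eta$ be a cocharacter defining $P$, and let $z$ span the line $\det\mathfrak u\subset\bigwedge^{\dim\mathfrak u}\mathfrak g$. This line is the highest weight space of $\eta$, and its stabilizer is $P$. The vector $z$ is fixed by $U$. For every $g\in G(\mathbb Q_p)$, we have $g\gamma^{-1}\in G(\mathbb Z_p)\,g\,U(\mathbb Q_p)$. So, for a $G(\mathbb Z_p)$-invariant norm,
$$\|g\gamma^{-1}z\|=\|gz\|.$$
Taking $g=p^{n\eta}$ with $n\to\infty$ forces $\gamma^{-1}z\in\mathbb Q_pz$. Thus $\gamma\in P$.

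Theorem 1.2 now applies, and $\mathfrak u$ satisfies its condition (3). By (5.1), the image $\bar\gamma\in M(\mathbb Q_p)$ of $\gamma$ fixes every point of $M(\mathbb Q_p)/M(\mathbb Z_p)$. All its conjugates therefore lie in $M(\mathbb Z_p)$.

If a cocharacter $\eta'$ defines a rational Borel subgroup of $M$, the boundedness of $p^{n\eta'}\bar\gamma p^{-n\eta'}$ for $n\ge0$ puts $\bar\gamma$ in that Borel subgroup. As $M$ is quasi-split, the rational Borel subgroups are Zariski dense among all Borel subgroups. So $\bar\gamma$ is central. By Lemma 5.1, $V$ is ordinary and $P=P_{\mathcal F_{\rm F}}$. □
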